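# Variational circuit depth linear in the correlation length for the alternating Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the depth at which a brick-wall circuit of exponential-SWAP (eSWAP) gates, applied to a product of singlets, represents the ground state of the antiferromagnetic alternating Heisenberg chain. Small-scale calculations have suggested that this depth is governed by the correlation length $\xi$. We prove that depth $\ell\,\mathrm{polylog}(\ell n/\epsilon)$, with $\ell=\min\{N,2+\xi\}$, reproduces every interval of $n$ sites in an $N$-site chain to error $\epsilon$. The constants do not depend on the coupling, so the bound holds up to and including the critical point. No ancilla qubits are used. We also prove that depth of order $\ell/\ln\ell$ is necessary at accuracy $\ell^{-7}$. The main ingredient is a superadditivity property of the ground-state fidelity, which allows a bond to be switched on in $O(\ln\ell)$ steps of constant overlap.

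## I. INTRODUCTION

The usefulness of a variational quantum circuit depends on how its depth grows as the target state becomes more correlated. Causality requires a depth comparable to the correlation length $\xi$. Whether such a depth is also sufficient matters most near a quantum phase transition, where $\xi$ diverges.

Sun, Shirakawa, and Yunoki [1] proposed to prepare the fixed-point state of a topological phase and then refine it by symmetric variational gates. For the alternating Heisenberg chain (AHC), they used singlets followed by eSWAP gates [2]. From calculations on up to 16 sites, they concluded that the expressibility of this *Ansatz* is controlled by $\xi$ rather than by the system size. They did not derive a depth bound.

At a fixed point of a gapped phase, size independence is understood through quasi-adiabatic continuation [3–6]. Those theorems treat the gap along the path as a constant. Both the strength and the range of the usual generator grow as the gap closes, so they do not directly give a depth linear in $\xi$. Matrix product states can be prepared in logarithmic depth, with a prefactor polynomial in the bond dimension [7]. Recently, Cioli and Korbany [8] found numerically that optimized circuits are consistent with depth $\xi\,\mathrm{polylog}$. They gave a light-cone lower bound and appealed to quasi-adiabatic continuation for the upper bound. For gapless Heisenberg systems, adiabatic methods of polynomial cost have been given for state preparation [9] and for the energy [10]. We know of no proof of a linear bound that is uniform on approach to an interacting critical point.

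Here, we prove such a bound for the AHC, using only the gates of Ref. [1]. Our circuit joins short chains into longer ones. This strategy, including an auxiliary spin at the junction, is due to Osborne [11], and related schemes appear in Ref. [12]. In those works the required gaps and overlaps are assumed or estimated numerically. Moving through a sequence of states with constant overlaps is also a known technique [13]. Our contributions are to show that a logarithmically short sequence exists, to perform each step locally in time nearly linear in $\xi$, and to remove the auxiliary spin. The ground-state estimates use the loop representation of Aizenman and Nachtergaele [14] and the crossing bounds of Duminil-Copin, Li, and Manolescu [15].

Section II introduces the model and states the result. Section III bounds the gap and the fidelity, and Sec. IV constructs the circuit for a single bond. Section V proves the depth bounds, and Sec. VI discusses their scope. The Appendix shows how to borrow singlets from the chain.

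## II. MODEL AND CIRCUIT DEPTH

### A. Alternating Heisenberg chain and eSWAP *Ansatz*

Consider an even number $N$ of spins, and let $\Pi_j=\frac14-\mathbf S_j\cdot\mathbf S_{j+1}$ be the singlet projector on bond $j$. Up to a constant, the Hamiltonian is

$$H=-\sum_{j\ \mathrm{odd}}\Pi_j-\sum_{j\ \mathrm{even}}\lambda_j\Pi_j ,\qquad 1\le j\le N-1. \tag{1}$$

Fix $0<J'\le1$. The target is the *uniform* chain, with all $\lambda_j=J'$. A chain with $0\le\lambda_j\le J'$ is called *admissible*, and its odd bonds are called *dimers*. Every admissible chain has a unique ground state $\Psi$, of total spin zero [17]. We denote its energy by $E$.

The initialization layer prepares the product $\Phi$ of singlets on the dimers. The variational layer of depth $D$ consists of $D$ rounds of gates $\exp(-i\theta\,\mathrm{SWAP}/2)$, first on even and then on odd bonds, with independent angles. Any nearest-neighbor eSWAP circuit with $D$ layers has this form, with unused angles set to zero.

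We define the correlation length from the uniform chains by

$$\frac1\xi=\liminf_{r\to\infty}\Big[-\frac1r\ln\sup_{N,x}|\langle\mathbf S_x\cdot\mathbf S_{x+r}\rangle|\Big],\qquad \ell=\min\{N,2+\xi\}. \tag{2}$$

It is finite for $J'<1$ and infinite for $J'=1$ (see Sec. III B).

### B. Depth bounds

For $2\le n\le N$ and $0<\epsilon\le\frac12$, let $D^*(n,\epsilon)$ be the least depth at which one choice of angles reproduces the reduced states of $\Psi$ on all intervals of $n$ sites, to error $\epsilon$ in trace norm.

**Theorem.** There are absolute constants $\kappa,c,\ell_0>0$ such that the following holds for all $0<J'\le1$ and all even $N$. Put $p=\ln(\ell n/\epsilon)$.

(a) If $N\ge p^\kappa$, then $D^*(n,\epsilon)\le\ell\,p^\kappa$.

(b) If $\ell\ge\ell_0$, $n\ge\ell$, and $\epsilon\le\ell^{-7}$, then $D^*(n,\epsilon)\ge c\,\ell/\ln\ell$.

Taking $n=2$ gives the energy per site to error $\epsilon$, at a depth independent of $N$ when $J'<1$. Taking $n=N$ gives the entire wavefunction. At $J'=1$ the depth is $N\,\mathrm{polylog}(N/\epsilon)$.

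In the Haldane phase, the open chain of Ref. [1] has $L=N+2$ sites, with one extra spin attached by $J'$ at each end. Leaving these two spins idle costs at most $3/2$ in energy. Part (a) therefore gives an error per site of at most $\epsilon+3/(2L)$ for each Haldane initialization of Ref. [1]. For $J'\ge1$, that chain with its dimer initialization is exactly our setting, after dividing the Hamiltonian by $J'$.

Below, $c$ and $C$ denote positive absolute constants whose values may change from line to line. Global phases are ignored.

## III. GROUND STATES IN THE LOOP REPRESENTATION

### A. Random-cluster measure

Let $\alpha,\beta$ be products of singlets along noncrossing pairings, each singlet oriented from its odd site to its even site. Such states form a basis of the spin-zero sector. Expanding $\langle\beta|e^{-tH}|\alpha\rangle$ places a bar on column $j$ of space-time for each factor $\Pi_j$. The bars and the pairings join the world lines of the spins into loops [14]. A configuration has weight proportional to $2^{\#\mathrm{loops}}$, with a factor $1/2$ for each odd bar and $\lambda_j/2$ for each even bar.

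Regard the even columns, including the outer columns $0$ and $N$, as open lines. An even bar *cuts* its column, and an odd bar *bridges* the two adjacent even columns. Dual paths run along odd columns, are blocked by bridges, and pass through cuts. If there are $k$ open clusters, Euler's formula gives

$$\#\mathrm{loops}=2k+\#\mathrm{bridges}-\#\mathrm{cuts}+\text{const}.$$

We obtain the continuous-time random-cluster measure with cluster weight $4$, bridge rate $1$, and cut rates $\lambda_j/4$.

The sides are wired, and we declare everything beyond them open. The state $\Phi$ imposes wired conditions at a time boundary. Since $\langle\Phi|\Psi\rangle>0$, sending two such boundaries to $\pm\infty$ gives the ground state. We write $\phi$ for this limiting measure of a uniform chain, and $\mu$ for a measure of any admissible chain.

We use the following standard properties [15,18]. An event is increasing if adding bridges and removing cuts preserves it.

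* **(F1)** The measures satisfy the FKG inequality and the domain Markov property. They increase when cut rates are lowered or boundary wiring is added.
* **(F2)** Conditionally on the rest, a given unit segment has probability at least $c$ of containing no bar. A unit segment of an odd column has probability at least $c$ of containing a bridge.
* **(F3)** Given the outermost open circuit in an annulus, or the lowest open left-right crossing, the unexplored side has wired boundary conditions. Its law dominates that of any measure with equal or larger cut rates there.

Let $\Lambda_r(z)=z+[-r,r]^2$. The planar model with all $\lambda_j=1$ is critical and self-dual. It has the strong Russo–Seymour–Welsh property [15, Theorem 1.5 and Sec. 5.2]: rectangles of fixed aspect ratio are crossed with probability bounded away from 0 and 1, uniformly in their size and in boundary conditions at a proportional distance. Joining four crossings and using (F1) gives constants $c_0,r_0>0$ with the following property.

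* **(F4)** For $r\ge r_0$, the annulus $\Lambda_{2r}(z)\setminus\Lambda_r(z)$ contains an open circuit around $\Lambda_r(z)$ with $\mu$-probability at least $c_0$, conditionally on any configuration off the annulus.

All boxes used below lie between the time boundaries.

### B. String correlation and correlation length

Each loop carries an independent uniform sign, which fixes the staggered spins along it. Thus $\frac43|\langle\mathbf S_x\cdot\mathbf S_y\rangle|$ is the probability that $x$ and $y$ lie on one loop at time zero. For odd $a<b$,

$$O(a,b):=\Big|\Big\langle\prod_{a<x\le b}\sigma^z_x\Big\rangle\Big|=\phi\big[(a,0)\text{ and }(b,0)\text{ are dual-connected}\big]. \tag{3}$$

Indeed, the average over signs is nonzero exactly when no loop separates these two points.

Let $g(W)$ be the supremum of $O(a,a+W)$ over uniform chains and odd $a$. Lengthening a chain increases $O$, so FKG gives $g(W+W')\ge g(W)g(W')$.

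The decay rate of $g$ is that of the spin correlation. If two sites lie on one loop, their dimers are dual-connected. Conversely, if $(a,0)$ and $(b,0)$ are dual-connected, the outer loop of their cluster passes through some sites $x\le a$ and $y>b$. At most $r$ such pairs have separation $r$. Fekete's lemma now yields

$$\lim_{W\to\infty}g(W)^{1/W}=e^{-1/\xi},\qquad g(W)\le e^{-W/\xi}. \tag{4}$$

Let $A_r(z)$ be the event that a dual path joins $\Lambda_1(z)$ to the boundary of $\Lambda_r(z)$. Let $\eta(r)$ be the supremum of $\phi[A_r(z)]$ over uniform chains and $z\in\mathbb Z^2$. The next lemma adapts familiar mixing and finite-size arguments (see, e.g., Ref. [16]) to a model without rotation symmetry.

**Lemma 1.** Let $r\ge r_0$.

(i) Conditionally on any configuration outside $\Lambda_{2r}(z)$, we have $\mu[A_r(z)]\le\phi[A_r(z)]/c_0$. Here $\phi$ belongs to any uniform chain that contains this box after an even translation.

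(ii) For an absolute constant $C_1$, $\ \mu[A_R(z)]\le[C_1r\eta(r)]^{\lfloor R/6r\rfloor}$.

(iii) For every uniform chain and even $W$ with $r_0\le W\le r$,

$$\phi[A_r(z)]\le Cr^2\max_aO(a,a+W)^{1/2}+Ce^{-cr/W}.$$

*Proof.* (i) Let $\mathcal C$ be the circuit event in (F4). Then $\mu[A_r\cap\mathcal C]\ge c_0\mu[A_r]$. Since $A_r$ is decreasing, (F3) gives $\mu[A_r\mid\mathcal C]\le\phi[A_r]$.

(ii) Let $y_1$ be the start of the dual path, and let $y_{i+1}$ be its last point at sup-distance $5r$ from $y_i$. The first $k=\lfloor R/6r\rfloor$ points are mutually at least $5r$ apart. Round them to integer points $z_i$, with $z_1=z$. All the events $A_r(z_i)$ occur, and the boxes $\Lambda_{2r}(z_i)$ are disjoint. There are at most $Cr$ choices for each successive point. Apply (i) to each box and sum over the choices.

(iii) We may assume $W+3<r/2$, since otherwise the bound is trivial. Suppose first that the path stays within horizontal distance $W+3$ of $z$. It then crosses at least $cr/W-C$ disjoint annuli of radii $2W$ and $4W$, stacked above or below $z$. By (F4), this has probability at most $Ce^{-cr/W}$.

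Otherwise the path crosses one of two fixed strips bounded by odd columns $a$ and $a+W$. There are $O(r^2)$ choices of unit time intervals for the ends of this crossing. By (F1) and (F2), at the cost of a constant factor we may require it to join $(a,t)$ to $(a+W,t')$ within the strip, with $t,t'$ integers. Time reflection gives the same probability for a crossing from $(a,t')$ to $(a+W,t)$. Two such crossings must meet, and so they connect $(a,t)$ to $(a+W,t)$. By FKG, each has probability at most $O(a,a+W)^{1/2}$. ∎

Suppose $\xi<\infty$. In (iii), take $W\approx C(2+\xi)\ln(2+\xi)$ and $r=r_*:=CW\ln(2+\xi)$, with $C$ large. Equation (4) then gives $C_1r_*\eta(r_*)\le1/e$. By (ii), every admissible measure satisfies

$$\mu[A_R(z)]\le e^{-\lfloor R/6r_*\rfloor},\qquad r_*\le C(2+\xi)\ln^2(2+\xi). \tag{5}$$

For $\xi=\infty$ we put $r_*=\infty$. In either case $g(R)\le\eta(R)$, so letting $R\to\infty$ in (ii) also gives

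$$\eta(r)\ge\frac{e^{-6r/\xi}}{C_1r}. \tag{6}$$

For $J'<1$ the dual model is subcritical, and its exponential decay [15, Theorem 1.5] gives $\xi<\infty$. For $J'=1$, Eq. (5) with finite $r_*$ would contradict the polynomial one-arm lower bound in the same theorem. Hence $\xi=\infty$ there.

### C. Energy gap

**Lemma 2.** Every admissible chain with at most $N$ sites has, in its spin-zero sector, a gap of at least $\Delta:=c/(\ell\ln^2\ell)$.

*Proof.* Let $\mu_\alpha$ be the measure for $\langle\Phi|e^{-tH}|\alpha\rangle$, with $\alpha$ at the bottom. Stacking annuli of radius $\max\{N,r_0\}$ shows that an open left-right crossing fails to exist with probability at most $Ce^{-ct/N}$. Failure also implies a dual path from bottom to top, so Eq. (5) bounds its probability by $CNe^{-ct/r_*}$. It is therefore $O(e^{-\Delta t})$. In this proof, $O(\cdot)$ may depend on the chain but not on $t$.

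The configuration transforms $\alpha$ into a pairing $\gamma$ at the top. This pairing is equivalent to the partition of the even columns by open connections from below. For an increasing function $0\le f\le1$ of the partition, (F1) and (F3) give

$$\mu_\alpha[\text{crossing}]\;\mu_\Phi[f]\le\mu_\alpha[f]\le\mu_\Phi[f].$$

Such functions span all functions on this finite ordered set. The laws of $\gamma$ under $\mu_\alpha$ and $\mu_\Phi$ thus differ by $O(e^{-\Delta t})$. Moreover,

$$\frac{e^{-tH}\alpha}{\langle\Phi|e^{-tH}|\alpha\rangle}=\sum_\gamma\mu_\alpha[\gamma]\,\frac{\gamma}{\langle\Phi|\gamma\rangle}.$$

Since the states $\alpha$ form a basis, $e^{-t(H-E)}$ is within $O(e^{-\Delta t})$ of a rank-one operator on this sector. Its second eigenvalue is therefore $O(e^{-\Delta t})$. Let $t\to\infty$. ∎

### D. Wavefunction fidelity

Fix an even bond $j$ of an admissible chain with at most $N$ sites. Write $H(\lambda)$, $E(\lambda)$, and $\Psi(\lambda)$ when its coupling is replaced by $\lambda\in[0,\lambda_j]$.

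**Lemma 3.** There are couplings $0=\lambda^{(0)}\le\dots\le\lambda^{(k)}=\lambda_j$, with $k\le C\ln\ell$, whose consecutive ground states have overlap at least $1/2$.

*Proof.* Put $d(\lambda,\lambda')=-\ln\langle\Psi(\lambda)|\Psi(\lambda')\rangle^2$. We show that $d$ is superadditive and that $d(0,\lambda_j)\le C\ln\ell$.

*Superadditivity.* Let $\mathcal Z(u,v)=\langle\Phi|e^{-TH(v)}e^{-TH(u)}|\Phi\rangle$, and let $n_\pm$ count the cuts on column $j$ at positive and negative times. Both counts are decreasing functions, so FKG gives

$$uv\,\partial_u\partial_v\ln\mathcal Z=\mathrm{Cov}(n_-,n_+)\ge0 .$$

On the other hand,

$$d(\lambda,\lambda')=\lim_{T\to\infty}\ln\frac{\mathcal Z(\lambda,\lambda)\mathcal Z(\lambda',\lambda')}{\mathcal Z(\lambda,\lambda')\mathcal Z(\lambda',\lambda)}=\lim_{T\to\infty}\iint_{[\lambda,\lambda']^2}\partial_u\partial_v\ln\mathcal Z\,du\,dv .$$

Adjacent intervals give disjoint squares inside the square of their union. Hence

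$$d(\lambda,\lambda')+d(\lambda',\lambda'')\le d(\lambda,\lambda'')\qquad(\lambda\le\lambda'\le\lambda''). \tag{7}$$

*Total fidelity.* Let $\mu$ be the measure for $\mathcal Z(\lambda_j,\lambda_j)$. Setting a coupling to zero amounts to forbidding cuts. Let $\mathcal A_\pm$ be the event that the segment $I_\pm=\{j\}\times\pm(1,T]$ has no cuts. By (F2),

$$\frac{\mathcal Z(0,\lambda_j)\mathcal Z(\lambda_j,0)}{\mathcal Z(0,0)\mathcal Z(\lambda_j,\lambda_j)}\ge c\,\frac{\mu[\mathcal A_+]}{\mu[\mathcal A_+\mid\mathcal A_-]} .$$

Let $\mathcal F$ be the event that an open left-right crossing avoids $I_+\cup I_-$. Such a crossing separates the two segments. Conditioning on the lowest one, (F3) gives $\mu[\mathcal A_+\mid\mathcal F]\ge\mu[\mathcal A_+\mid\mathcal A_-]$. The displayed ratio is therefore at least $c\,\mu[\mathcal F]$.

To construct $\mathcal F$, take annuli of inner radii $r_i=r_0(1.1)^i$ centered at $(j\pm15r_i,0)$, continuing until they lie beyond the sides. They avoid column $j$. The inner boxes of consecutive annuli overlap, and neither is contained in the outer box of the other. Circuits in consecutive annuli therefore intersect. By (F2), the two innermost circuits can be joined through $(j,0)$ at constant cost.

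Each circuit has probability at least $c_0$. For $r_i>r_*^2$, Eq. (5) bounds its failure probability by $Cr_ie^{-c\sqrt{r_i}}$, which is summable. Only $O(\ln\ell)$ annuli remain. FKG gives $\mu[\mathcal F]\ge\ell^{-C}$, and thus $d(0,\lambda_j)\le C\ln\ell$.

Finally, increase $\lambda$ from zero and start a new step whenever the overlap with the last chosen state reaches $1/2$. Each completed step contributes $\ln4$ to a sum that is at most $d(0,\lambda_j)$, by Eq. (7). ∎

## IV. SWITCHING ON A SINGLE BOND

This section proves the following statement.

**Proposition.** There are absolute constants $C_2,\kappa_1$ such that the following holds for every integer $q\ge C_2\ln\ell$. Put $N_0=q^{\kappa_1}$ and $w=\ell q^{\kappa_1}$. Consider an admissible chain with between $N_0$ and $N$ sites, and an even bond $j$. Some nearest-neighbor eSWAP circuit on this chain maps $\Psi(0)$ to within $e^{-q/2}$ of $\Psi(\lambda_j)$. It has depth at most $w$ and acts only within distance $w$ of $j$.

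### A. Circuit tools

We need three known facts.

**(T1)** On a fixed number of qubits, eSWAP gates generate, up to a phase, every SU(2)-invariant unitary with determinant one on each multiplicity space [19]. By compactness, a bounded number of gates suffices. This applies to $e^{iA}$ whenever the Hermitian operator $A$ acts on at most six spins and is a linear combination of commutators of invariant operators. Distant spins can be brought together and returned by SWAP gates.

**(T2)** Suppose a Hamiltonian on $N'$ sites is a sum of a fixed number of layers, each consisting of disjoint terms of bounded size and norm at most one. Its unit-time evolution is approximated to error $\delta$ by a product of $O(\ln^3(N'/\delta))$ exponentials of these layers [20, Theorem 1(b)].

**(T3)** Let $K$ be a sum of bounded local terms, with a bounded number acting on each site, and let $V$ be a local term. The bound $\|\mathrm{ad}_K^kV\|\le C^kk!\,\|V\|$ gives a constant $s>0$ such that

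$$\|e^{tK}Ve^{-tK}\|\le2\|V\|\quad(|t|\le s),\qquad\|e^{s(K+V)}e^{-sK}\|\le e^{2s\|V\|}. \tag{8}$$

The second inequality follows by integrating the first; see also Ref. [21]. We fix $s$ small enough for the Appendix as well.

Temporarily add four *helper* spins of total spin zero. They form one qubit, whose state $|0\rangle$ is a pair of singlets. Its Pauli operators $X,Y,Z$, extended by zero to the other spin sectors, are SU(2) invariant. Each is a commutator of invariant operators, and so is $Z\Pi_j$. Their exponentials are thus available by (T1).

### B. Resonant pulse

Let $\lambda,\lambda'$ be consecutive couplings from Lemma 3, and define

$$K=|0\rangle\langle0|\otimes[H(\lambda)-E(\lambda)]+|1\rangle\langle1|\otimes[H(\lambda')-E(\lambda')].$$

Then $K=H(\lambda)-E(\lambda)+V$, where $V$ is a bounded combination of $1$, $\Pi_j$, $Z$, and $Z\Pi_j$. All operations in this subsection keep the chain in its spin-zero sector. There $K$ has gap at least $\Delta$ above a kernel spanned by $|0\rangle\Psi(\lambda)$ and $|1\rangle\Psi(\lambda')$. Let $P$ project onto this kernel.

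Set $\tau=s/q$ and $M=\lceil\pi eq/(\tau\Delta)\rceil$. Let the sequence $\theta=(\theta_m)$ be $1/4$ times the $q$-fold convolution of the uniform distribution on $\{0,\dots,M-1\}$. With later factors to the left, define

$$S(\theta)=\prod_me^{-i\theta_mX_m},\qquad X_m=e^{im\tau K}Xe^{-im\tau K}.$$

This pulse has $O(q^3/\Delta)$ factors and duration $O(q^2/\Delta)$.

**Lemma 4.** We have $\|(1-P)SP\|\le4e^{-q}$. The matrix element of $S$ between the two kernel vectors has modulus at least $0.09$.

*Proof.* Expand $S=\sum_kS_k(\theta,\dots,\theta)$ in time-ordered multilinear terms. They satisfy $\|S_k(f_1,\dots,f_k)\|\le\prod_i\|f_i\|_1/k!$.

Let $\mathsf T$ delay a sequence by one step. Since $KP=0$, we have $S(\mathsf T^a\theta)P=e^{ia\tau K}S(\theta)P$. Thus $(e^{i\tau K}-1)^qSP$ is the $q$th finite difference of $S(\mathsf T^a\theta)P$ in $a$.

On $S_k$, one difference acts as

$$\mathsf T_1\cdots\mathsf T_k-1=\sum_{i=1}^k\mathsf T_1\cdots\mathsf T_{i-1}(\mathsf T_i-1),$$

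where $\mathsf T_i$ shifts the $i$th argument. The $q$th power has $k^q$ terms, each containing $q$ differences. The convolution form of $\theta$ gives $\|(\mathsf T-1)^a\theta\|_1\le\frac14(2/M)^a$ for $0\le a\le q$. Using $k^q\le q!\,e^k$, we find

$$\|(e^{i\tau K}-1)^qSP\|\le\Big(\frac2M\Big)^q\sum_k\frac{k^q}{4^kk!}\le2\Big(\frac{2q}M\Big)^q .$$

For energies $\omega\in[\Delta,\pi/\tau]$, we have $|e^{i\tau\omega}-1|\ge2\tau\Delta/\pi$. The part of $SP$ in this energy range therefore has norm at most $2e^{-q}$.

For higher energies, Eq. (8) gives $\|e^{sK}SP\|\le e^{2\sum_m\theta_m}\le2$. The part above $\pi/\tau$ thus has norm at most $2e^{-\pi q}$.

Finally, the first-order transition amplitude is $1/4$ times the overlap, so its modulus is at least $1/8$. Higher orders contribute at most $e^{1/4}-5/4<0.035$. ∎

On the kernel, $S$ and $S^\dagger$ therefore act to error $O(e^{-q})$ as a $2\times2$ unitary and its inverse, with transition amplitude at least $c$. Rotations about $Z$ give arbitrary relative phases between the two kernel vectors. Exact amplitude amplification [22] then maps $|0\rangle\Psi(\lambda)$ to $|1\rangle\Psi(\lambda')$ with $O(1)$ pulses and error $O(e^{-q})$. A final $X$ rotation resets the helper.

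We next localize this operation. Let $I$ be the interval of dimers within distance $Cq^2/\Delta+q^C$ of $j$. Let $H_I$ contain the terms of $H(\lambda)$ inside $I$, with ground energy $E_I$, and put $K_I=H_I-E_I+V$. By the Lieb–Robinson bound [23], replacing $K$ by $K_I$ changes each $X_m$, and hence $S$, by at most $e^{-q}$.

Each pulse is now a sequence of *moves*, each either a helper rotation or $e^{\pm i\tau K_I}$. All the steps of Lemma 3 together use at most $C\ell q^6$ moves. Since $\ln|I|=O(q)$, (T2) approximates each move to error $e^{-q}$ by $O(q^3)$ layers of eSWAP gates and helper gates.

### C. Removing the helper spins

List the states $\chi_0,\chi_1,\dots$ reached by the exact moves, restarting each step from the exact state $|0\rangle\Psi(\lambda)$. The circuit for a move maps $\chi_i$ to within $O(e^{-q})$ of $\chi_{i+1}$. With $H_I$ taken at the coupling of the current step, all these states satisfy

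$$\|e^{s(H_I-E_I)}\chi_i\|\le C. \tag{9}$$

To see this, remove the boundary bonds of $I$ from $H(\lambda)$, obtaining $H'$ with ground energy $E'$. Equation (8) gives $\|e^{s(H'-E')}\Psi(\lambda)\|\le C$. The operator $H_I-E_I$ commutes with $H'-E'$ and is bounded above by it, which proves Eq. (9) at the start of a step. The norm $\|e^{sK_I}\chi\|$ is conserved by free evolution and by $Z$ rotations. It grows by at most $e^{2|\theta|}$ under $e^{-i\theta X}$, and the total $X$ angle in a step is $O(1)$. By Eq. (8), this norm and the one in Eq. (9) agree up to constant factors.

Choose two intervals $B,B'\subset I$ of $O(q^2)$ sites each. Place them within distance $q^C$ of $j$, and farther apart than the light cone of one move. This is possible when $\kappa_1$ is large.

Apply Lemma 5 of the Appendix to each half of $B$, with $m=Cq$ and with the uniform mixture of all the $\chi_i$. There are only $e^{O(q)}$ states in the list. We obtain a circuit $\mathcal E_B$ on $B$, with $q^C$ gates, that puts four designated sites into two singlets with failure probability at most $e^{-2q}$ on every $\chi_i$. We call these sites the *slot* of $B$. The same holds for $B'$.

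Define a contraction $\iota_B$ as follows: apply $\mathcal E_B$, project the slot onto the two singlets, and replace them by the helper spins. It has three properties.

1. For the listed ground states, $\iota_B(|0\rangle\Psi)=\mathcal E_B\Psi+O(e^{-q})$.
2. Any gate avoiding $B$ commutes with $\iota_B$, once the helper is identified with the slot.
3. Suppose both extractions succeed on $\chi$ up to amplitude $O(e^{-q})$. Applying $\mathcal E_{B'}$, exchanging the slots, and applying $\mathcal E_B^\dagger$ then maps $\iota_B\chi$ to $\iota_{B'}\chi+O(e^{-q})$.

Factor the circuit for a move as $U_2U_1$, where $U_2$ contains all gates touching $B$ and all gates in their future light cone. Then $U_1$ avoids $B$, and $U_2$ avoids $B'$. We run $U_1$ with the helper in $B$, transfer it to $B'$, run $U_2$, and transfer it back.

The first transfer is valid because $U_1\chi_i$ agrees with $\chi_i$ on $B$ and with $U_2U_1\chi_i\approx\chi_{i+1}$ on $B'$. The second is valid because both extractions succeed on $\chi_{i+1}$.

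Each move now costs depth $q^C$ and error $O(e^{-q})$, using only spins of the chain. We begin with $\mathcal E_B$ and end with $\mathcal E_B^\dagger$. The total depth is at most $\ell q^C$, and the total error is at most $C\ell q^6e^{-q}\le e^{-q/2}$. This proves the Proposition.

## V. EXPRESSIBILITY OF THE eSWAP *ANSATZ*

### A. Sufficient depth

Take $q=\lceil Cp\rceil$ and $\delta=e^{-q/2}$. Since $p>2$, the hypothesis $N\ge p^\kappa$ gives $N\ge N_0$ for large $\kappa$. Divide the chain at even bonds into segments of length between $4w$ and $10w$, using a single segment if $N\le10w$. Divide each segment into blocks of length between $N_0$ and $3N_0$.

The state $\Phi$ is the ground state with all even bonds off. We switch them on in three stages.

1. In each block, apply the Proposition to its even bonds one after another. Different blocks are treated in parallel.
2. In each segment, join neighboring pieces pairwise in $O(\ln w)$ rounds, applying the Proposition to the union of each pair. Each segment is then within $O(w\delta)$ of its ground state.
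3. Let $j_1<j_2<\cdots$ be the junctions between segments. Let $\Psi_k$ be the ground state with all internal bonds and the first $k$ junctions on. The Proposition gives circuits $\mathcal W_k$ with $\|\mathcal W_k\Psi_{k-1}-\Psi_k\|\le\delta$. Their supports are disjoint, so we run them simultaneously.

The total depth is $O[(N_0+\ln w)w]\le\ell p^\kappa$.

It remains to show that the local error does not grow with $N$. Fix an interval $A$ of $n$ sites. Let $j_k$ be the last junction whose $w$-neighborhood lies entirely to the left of $A$, and let $j_{k'}$ be the first whose neighborhood lies entirely to its right. Let $\tilde A$ be the region between these neighborhoods. It meets $O(n)$ segments. If either junction is absent, omit the corresponding comparison below.

The output on $A$ depends only on the state of $\tilde A$ before stage 3 and on $\mathcal W_{k+1},\dots,\mathcal W_{k'-1}$. That state is within $O(nw\delta)$ of the restriction of $\Psi_0$. On $\tilde A$, the states $\Psi_0$ and $\Psi_{k-1}$ agree, because both factorize at $j_k$ and coincide to its right. Also, $\Psi_{k-1}$ and $\Psi_k$ agree there to error $2\delta$, because $\mathcal W_k$ avoids $\tilde A$. The output on $A$ is therefore within $O(nw\delta)$ of the restriction of $\Psi_{k'-1}$.

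On $A$, the state $\Psi_{k'-1}$ agrees with the ground state in which only $j_{k'}$ is off. By the Proposition, a circuit avoiding $A$ maps that ground state to within $\delta$ of $\Psi$. The total error is thus $O(nw\delta)$, which is at most $\epsilon$ for our choice of $q$. This proves part (a).

### B. Necessary depth

We first recall the string selection rule for symmetric circuits [4]. Let $a<b$ be odd with $b-a\ge4D+8$, and choose an even bond $e$ nearest their midpoint. Gates lying inside the string in Eq. (3) commute with it. Conjugation by a depth-$D$ circuit therefore changes the string only within $2D$ sites of its ends.

The conjugated string factorizes across $e$, as does $\Phi$. Its left factor is a product of an odd number of $\sigma^z$ operators, conjugated by invariant gates. It anticommutes with $\prod_{x\le e}\sigma^x_x$, of which $\Phi$ is an eigenvector. The string thus has expectation zero in every depth-$D$ circuit state.

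Now take $r=\ell/8$, so that $r\le\xi$ for large $\ell$. By Eq. (6) and Lemma 1(i), the target chain has $\phi[A_r(z)]\ge c/r$ for some $z$ near its center. Choose an even $W$ of order $r/\ln r$, small enough that the last term in Lemma 1(iii) is at most $r^{-2}$. Then some $a$ satisfies

$$O(a,a+W)\ge cr^{-6}>\ell^{-7}\ge\epsilon .$$

This string acts on at most $n$ sites. Any circuit of accuracy $\epsilon$ must therefore have $4D+8>W$, which proves part (b).

## VI. CONCLUSION AND DISCUSSION

We have shown that the depth of the eSWAP *Ansatz* for the antiferromagnetic AHC is $\min\{N,\xi\}$ up to logarithmic factors, at sufficiently small inverse-polynomial error. This makes the observation of Ref. [1] quantitative, and it establishes for an interacting model the scaling found numerically in Ref. [8]. The gaps and overlaps used by the circuit are proved rather than assumed.

The theorem has several limits. It asserts that suitable angles exist, and says nothing about whether an optimizer finds them. The exponent $\kappa$ is large and has not been optimized, so the gain is in the dependence on $\xi$ and not in the dependence on $\epsilon$ at fixed coupling. The loop weights are not positive for $J'<0$, and that part of the Haldane phase is not covered. For chains with weakly attached end spins, we obtain the energy per site but not the profiles of the edge modes.

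The superadditivity in Eq. (7) uses only positive association. It may therefore be useful for other Hamiltonians with a random-cluster representation, including those in higher dimensions.

## APPENDIX: BORROWING A SINGLET FROM THE CHAIN

The following construction is an SU(2)-invariant form of algorithmic cooling. The use of Barrington's theorem to compute with uninitialized spins follows Ref. [24].

**Lemma 5.** Let $H$ be an admissible chain with ground energy $E$. Let $\rho$ be a mixture of states $\chi$, possibly entangled with other spins, that satisfy $\|e^{s(H-E)}\chi\|\le C$. For even $m$ and any $m^2$ consecutive dimers, some circuit of $m^C$ eSWAP gates on these dimers leaves the first one in a singlet with probability at least $1-Ce^{-cm}$.

*Proof.* Divide the region into blocks $B_1,\dots,B_m$ of $m$ dimers each.

*Singlets are abundant.* Let $\mathcal N$ count the singlet dimers in one block. Split the block into four-site chains. With middle coupling $\lambda\le1$, such a chain has ground energy $-h(\lambda)$, where

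$$h(\lambda)=\tfrac12\big(2+\lambda+\sqrt{4-2\lambda+\lambda^2}\big),\qquad h(\lambda)-\lambda\ge\tfrac12(1+\sqrt3).$$

Bound $E$ from above using the product of these ground states and the ground state outside the block. Each connecting bond has $\langle\Pi\rangle=1/4$ in this trial state. Bound $H$ from below by using $\Pi\le1$ on the even bonds touching the block. Subtracting gives

$$H-E\ge\frac m2\Big(\frac{1+\sqrt3}2-\frac34\Big)-\frac34-\mathcal N\ge Q-1,\qquad Q:=0.3m-\mathcal N .$$

For $0\le t\le1$, the Hermitian part of $e^{tQ}He^{-tQ}$ differs from $H$ by at most $Ct^2m$ in norm. This is because only $O(m)$ terms change and the first-order change is anti-Hermitian. For $u(t)=e^{tQ}e^{-t(H-E)}u(0)$, it follows that

$$\frac d{dt}\ln\|u(t)\|\le1+Ct^2m .$$

Hence $\|e^{sQ}\chi\|\le Ce^{Cs^3m}$. Let $F_k$ project onto $\mathcal N\le0.28m$ in $B_k$. On its range $Q\ge0.02m$, so for small fixed $s$,

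$$\mathrm{Tr}(F_k\rho)\le Ce^{-cm}. \tag{A1}$$

*A permutation makes them scarce.* Average the state of $B_k$ over all permutations of its $2m$ spins. The result is bounded above by $(2m+1)^3$ times a mixture of product states $\varsigma^{\otimes2m}$ [25]. In such a product state, the dimers are independently singlets with probability $(1-\mathrm{Tr}\,\varsigma^2)/2\le1/4$. By Hoeffding's inequality, some permutation $G_k$ of $B_k$ therefore satisfies

$$\mathrm{Tr}\big[(1-F_k)G_k\rho G_k^\dagger\big]\le Ce^{-cm}. \tag{A2}$$

Thus $B_k$ can record one bit, according to whether or not $G_k$ has been applied.

*Moving a singlet to the first dimer.* Let $\Pi^{(i)}$ be the singlet projector of the $i$th dimer of $B_1$. For $k\ge2$, define $Z_k=\Pi^{(1)}-\Pi^{(k)}$. Let $X_k$ be the exchange of these two dimers multiplied by $Z_k^2$, and put $Y_k=iX_kZ_k$. These invariant operators are Pauli operators where exactly one of the two dimers is a singlet, and they vanish elsewhere. By (T1), their rotations are available, as are their rotations controlled by the singlet projector of any other pair.

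For $k=2,\dots,m$, perform two operations.

1. Apply $G_k$ if $Z_k=-1$, and the identity if $Z_k=1$. To do so, write $G_k$ as a product of transpositions $(xy)$ and replace each by $\exp[i\frac\pi2(1-Z_k)\Pi_{xy}]$, where $\Pi_{xy}$ is the singlet projector of that pair. If $Z_k=0$, this acts only on $B_k$.
2. Flip $Z_k$ if $F_k=1$. The value of $F_k$ is a threshold function of commuting bits, so it has a Boolean formula of logarithmic depth. Barrington's theorem [26] gives a product of $m^C$ elements of the alternating group $A_5$, each selected by one bit, that equals a prescribed involution if $F_k=1$ and the identity otherwise. Embed $A_5$ in SO(3) so that this involution is the $\pi$ rotation about $x$. Lift each instruction to a controlled rotation generated by $X_k,Y_k,Z_k$. The lifting changes only phases that depend on the bits.

Earlier rounds do not touch $B_k$. By Eqs. (A1) and (A2), the amplitude of $Z_k=-1$ after round $k$ is at most $Ce^{-cm}$.

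Let $t_k$ be the amplitude, after round $k$, for dimers $1,k+1,\dots,m$ of $B_1$ all to be triplets. Equation (A1) gives $t_1\le Ce^{-cm}$. Round $k$ preserves the subspace in which dimers $1,k,\dots,m$ are all triplets, so $t_k\le t_{k-1}+Ce^{-cm}$. The final failure probability $t_m^2$ is therefore at most $Ce^{-cm}$. ∎
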